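# Exact Weak-Coupling Criterion for d-wave Pairing in the 2D Hubbard Model near a van Hove Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the weak-coupling pairing problem of the repulsive $tt'$-Hubbard model on the infinite square lattice, as the Fermi level approaches the saddle points. For every $0<t'<t/2$, the couplings in the $s$, $g$, $d_{xy}$ and $p$ channels are proved to stay bounded. The $d_{x^2-y^2}$ coupling diverges as a squared logarithm if $t'<t'_c\simeq0.381t$, and stays bounded if $t'>t'_c$. The coefficient of the divergence solves a one-dimensional variational problem and vanishes quadratically at $t'_c$. The familiar two-patch threshold $0.276t$ is exact only for gap functions without extra nodes.

---

Next-nearest neighbor hopping allows the saddle points (SP) of the 2D Hubbard model (HM) to lie at the Fermi level at finite doping. Does the resulting van Hove peak strengthen pairing, and in which channel? Husslein et al. [1] found a tendency to $d_{x^2-y^2}$ pairing alone in Quantum Monte Carlo runs on clusters up to $12\times12$. Later simulations of the $tt'$ model have both questioned [2] and, at stronger coupling, supported [3] superconductivity.

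On the infinite lattice the question can be posed sharply at small $U$, where it reduces to the Kohn–Luttinger eigenvalue problem [4]–[7]. Near the SP this problem has been treated numerically or by patch approximations, and the answers differ:

a) Keeping only the momentum transfers $0$ and $(\pi,\pi)$ [6], with the known logarithmic coefficients [8], gives $d$-wave attraction for $t'<0.276t$.

b) Numerical diagonalization on a grid of densities places the change from $d$- to $p$-wave at $t'\approx0.31t$ [7].

c) Truncated renormalization group flows at finite $U$ find that $d$-wave pairing gives way to ferromagnetism near $t'\approx t/3$ [9].

Momentum dependence inside a patch is known to matter. Ojajärvi et al. [10] used logarithmic variables to show that it weakens triplet pairing at a single quadratic SP.

In the present study we determine the leading singularity of the full eigenvalue problem in every symmetry channel, for the exact band structure. To our knowledge this has not been done before. The curvature of the Fermi line, which a quadratic SP omits, turns out to be essential.

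We take the Hamiltonian

$$H=-t\sum_{\langle ij\rangle\sigma}c^+_{i\sigma}c_{j\sigma}+t'\sum_{\langle\langle ij\rangle\rangle\sigma}c^+_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

and set $t=1$, $\tau=2t'\in(0,1)$. Measured from the SP at $X=(\pi,0)$ and $Y=(0,\pi)$, the band energy is

$$\epsilon(k)=-2(\cos k_x+\cos k_y)+2\tau(1+\cos k_x\cos k_y).\tag{2}$$

Let $\mu\ne0$ be the Fermi level on this scale, and put $\Lambda=\ln(1/|\mu|)$ and $Q=(\pi,\pi)$. The static susceptibility is

$$\chi(q)=\int\frac{d^2p}{(2\pi)^2}K\big(\epsilon(p)-\mu,\ \epsilon(p+q)-\mu\big),\qquad K(a,b)=\frac{\Theta(-ab)}{|a|+|b|}.\tag{3}$$

The Fermi line carries the measure $d\nu=(2\pi)^{-2}d\ell/|\nabla\epsilon|$. The channels $R$ are $A_1$ ($s$), $A_2$ ($g$), $B_1$ ($d_{x^2-y^2}$), $B_2$ ($d_{xy}$) and $E$ ($p$). Their couplings are

$$g_R=\sup_{\phi\in R}\frac{-\mathcal Q[\phi]}{\|\phi\|^2},\qquad \mathcal Q[\phi]=\iint\phi(k)\chi(k+k')\phi(k')\,d\nu\,d\nu',\tag{4}$$

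where $\|\phi\|^2=\int\phi^2d\nu$ and the bare repulsion imposes $\int\phi\,d\nu=0$. The kernel is compact, so $g_R\ge0$.

Weak-coupling theory [6],[7] states that the largest $g_R$ selects the pairing symmetry and that $U^2\ln(1/T_c)\to1/\max_Rg_R$ as $U\to0$. We adopt this standard reduction without proof. All our statements about (4) are proved below.

Define

$$s=\sqrt{1-\tau^2},\qquad \rho_0=\frac1{4\pi^2s},\qquad z=s\,\mathrm{artanh}\,s,\qquad \zeta=8z-4 .\tag{5}$$

As $t'$ increases, $z$ falls from $\infty$ to $0$. Let $t'_c\simeq0.381$ be the point where $z=1/2$. For functions on $[0,\frac12]$ put

$$S_\pm[F]=3\int_0^{1/6}\big[F(x)\pm F(3x)\big]^2dx+3\int_{1/6}^{1/4}\big[F(x)-F(1-3x)\big]^2dx.\tag{6}$$

**Theorem.** *Fix $0<t'<1/2$ and let $\mu\to0$ from either side.*

*a) $g_R=O(1)$ for $R=A_1,A_2,B_2,E$.*

*b) In the $d_{x^2-y^2}$ channel,*

$$g_{B_1}=\gamma\rho_0^2\Lambda^2+O(\Lambda),\qquad \gamma=\sup_{F\in H^1,\ F(1/2)=0}\frac{\zeta\int F^2-S_+[F]}{\int F'^2}.\tag{7}$$

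*c) If $t'<t'_c$, then*

$$0<\frac{\zeta^2}{288(\zeta+4)}\le\gamma\le\min\Big(\frac{\zeta}{\pi^2},\,C\zeta^2\Big)\tag{8}$$

*with an absolute constant $C$. If $t'\geq t'_c$, then $\gamma=0$. If $t'>t'_c$, then $g_{B_1}=O(1)$.*

The proof has three steps. We estimate $\chi$ uniformly over the zone, restrict it to the Fermi line, and write the resulting form as a sum of squares. Below, $C,c,\theta$ denote positive constants independent of $\mu$, which may change from line to line. The notation $a\asymp b$ means $ca\le b\le Ca$.

Two elementary estimates are used repeatedly. First, let $h$ have bounded $C^{n+1}$ norm on $[0,1]$, with $\max_{0\le j\le n}|h^{(j)}|\ge c$ at every point. The sublevel estimate [11] says that $|h^{(j)}|\ge1$ on an interval implies $|\{|h|\le v\}|\le C_jv^{1/j}$. Applied on short subintervals, it gives $\int|h|^{-\theta}\le C$. Since $\ln(1+x)\le x^\theta/\theta$, any two such functions obey

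$$\int\big|\ln|h|\big|\le C,\qquad \int\big|\ln|h/\tilde h|\big|\le C\|h-\tilde h\|_\infty^\theta .\tag{9}$$

Second, take a compact family of pairs $(f_1,f_2)$ of analytic functions without degenerate critical points, on a compact two-dimensional region. Suppose that their zero sets share no arc, and that at each common zero at least one gradient is nonzero. Then all pairs close to the family in a sufficiently high $C^n$ norm obey

$$\int K(f_1,f_2)\le C,\qquad \int\big|K(f_1,f_2)-K(\tilde f_1,\tilde f_2)\big|\le Cv^\theta,\tag{10}$$

where $v$ is the sup-norm distance between the two pairs.

To prove (10), use coordinates $(x,f_1)$ near a common zero with $\nabla f_1\neq0$. The restriction $h(x)$ of $f_2$ to $f_1=0$ vanishes to finite order, and $|f_1|+|f_2|\ge c(|f_1|+|h|)$. Hence

$$\int(|f_1|+|f_2|)^{-1-\theta}\le C\int|h|^{-\theta}\le C,$$

and compactness makes this bound global and uniform. The set $|f_1|+|f_2|\le v^{1/4}$ therefore contributes $O(v^{\theta/4})$ to the difference in (10). Outside that set both kernels are $O(v^{-1/4})$. They differ there by $O(v^{1/2})$, except where a sign changes, which happens on an area $O(v^{1/2})$. This proves (10).

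We now turn to the susceptibility. At either SP $S$, the function $\epsilon(S+p)$ is even in $p$ and equals $H_S(p)+W_S(p)+O(|p|^6)$, with

$$H_X=(1+\tau)p_y^2-(1-\tau)p_x^2,\qquad W_X=\frac{(1-\tau)p_x^4-(1+\tau)p_y^4}{12}-\frac\tau2p_x^2p_y^2.\tag{11}$$

The forms at $Y$ follow from $p_x\leftrightarrow p_y$. Two facts are important. The sum $H_X+H_Y=2\tau|p|^2$ is definite, so the two forms have no common null line. Also, on its own null lines the quartic term does not vanish: $W_X=-\tau p_x^2p_y^2/3$ when $H_X=0$. There are three regions of $q$ to consider.

a) *At any fixed distance from $0$ and $Q$, $\chi$ is bounded and Hölder continuous, uniformly for small $\mu$.*

Apply (10) to the pairs $(\epsilon(p),\epsilon(p+q))$. The gradients cannot both vanish at a common zero unless $q=0$ or $Q$. The set $\epsilon=0$ consists of the two curves

$$\tan\frac{k_x}2\tan\frac{k_y}2=\pm\kappa,\qquad \kappa^2=\frac{1-\tau}{1+\tau}.$$

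Their slopes $\mp\kappa/[\sin^2(k_x/2)+\kappa^2\cos^2(k_x/2)]$ have opposite signs and minimal period $2\pi$. By analyticity, a translate of this set shares an arc with it only for $q=0$. So (10) applies.

b) *For small $q$, with $r^2=|\mu|+|q|^2$ and $|\tilde q-q|\le r/2$,*

$$\chi(Q+q)=4\rho_0z\ln\frac1r+O(1),\qquad |\chi(Q+\tilde q)-\chi(Q+q)|\le C\Big(\frac{|\tilde q-q|}{r}\Big)^\theta.\tag{12}$$

We have $\epsilon(p)+\epsilon(p+Q)=4\tau(1+\cos p_x\cos p_y)$, which vanishes only at $X$ and $Y$. By (10), the region away from the SP therefore contributes a bounded Hölder function.

Divide a small neighborhood of $X$ into a disc of radius $r$ and dyadic annuli of inner radius $R=2^jr$. Rescale each piece to unit size, taking $R=r$ for the disc. The two energies become

$$H_X(p)-\mu/R^2\qquad\text{and}\qquad H_Y(p+q/R)-\mu/R^2,$$

up to $O(R^2)$ in every $C^n$ norm. These conics share no arc. They have a common singular point only if $q=\mu=0$, and then only at $p=0$. Thus (10) applies on every piece.

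The disc contributes $O(1)$ to $\int K$. Each annulus contributes

$$\int_{1<|p|<2}K(H_X,H_Y)\,d^2p=\ln2\int_{|\cos2\varphi|>\tau}\frac{d\varphi}{2|\cos2\varphi|}=2\ln2\ \mathrm{artanh}\,s,$$

with a summable error $O((R^2+r/R)^\theta)$. Changing $q$ to $\tilde q$ changes each piece by $O((|\tilde q-q|/R)^\theta)$, which is also summable. Adding the contribution of $Y$ gives (12).

c) *For small $q\neq0$ one can write $\chi=\chi_X+\chi_Y$ such that, with $N_S=|\mu|+|H_S(q)|+|q|^4$ and $\beta=\alpha(1-\alpha)$,*

$$\chi_S(q)=-\rho_0\ln N_S+O(1),\tag{13}$$

$$\chi_S(q)=-\rho_0\int_0^1\ln\big|\mu-\beta\epsilon(S+q)+3\beta^2W_S(q)\big|\,d\alpha+c_0+O\big((|q|+|\mu|)^\theta\big).\tag{14}$$

*If $|\mu|\le2|q|^2$ and $v=|q||\tilde q-q|/N_S(q)$ is small, then also*

$$|\chi_S(\tilde q)-\chi_S(q)|\le Cv^\theta.\tag{15}$$

Here we use Feynman's identity $K(a,b)=\int_0^1\delta((1-\alpha)a+\alpha b)\,d\alpha$. It shows that $\chi(q)$ is the average over $\alpha$ of the density of states at $\mu$ of the band

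$$\epsilon_\alpha(p)=(1-\alpha)\epsilon(p-\alpha q)+\alpha\epsilon(p+(1-\alpha)q).$$

The coarea formula justifies the exchange of integrals, since the Fermi line is one contractible analytic loop and meets its translate in finitely many points.

The band $\epsilon_\alpha$ is a smooth perturbation of $\epsilon$, and $\nabla\epsilon_\alpha(S)=O(|q|^3)$ by evenness. It therefore has a nondegenerate SP near $S$, with energy

$$E_S=\epsilon_\alpha(S)+O(|q|^6)=\beta\epsilon(S+q)-3\beta^2W_S(q)+O(|q|^6).\tag{16}$$

The same error bound holds for the $\alpha$-derivatives, and $\nabla_qE_S=O(|q|)$.

In Morse coordinates this SP contributes $\int J(y,\omega/y)\,dy/|y|$ to the density of states, where $\omega=\mu-E_S$ and $J$ is smooth with compact support. Splitting the integral at $|y|=|\omega|^{1/2}$ gives $-2J(0)\ln|\omega|$, plus a function that is Hölder-$\frac12$ in $\omega$ and Lipschitz in $(\alpha,q)$. The prefactor is smooth and equals $\rho_0+O(|q|)$. The rest of the zone contributes a smooth term, which we share equally between $X$ and $Y$. This defines $\chi_S$.

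Because $W_S\ne0$ on the null lines of $H_S$, we have $|\mu|+|\epsilon(S+q)|+|W_S(q)|\asymp N_S$. So $\omega/N_S$ is within $O(|q|^2)$ of a polynomial in $\alpha$ of degree at most four and of norm $\asymp1$. Now (9) gives (13) and (14).

For (15), note that $v\ge c|\tilde q-q|/|q|$ and $N_S(\tilde q)\asymp N_S(q)$, and that $\omega/N_S(q)$ changes by $O(v)$. Then (9) applies again. The prefactor and the Hölder term change by less than $Cv^\theta$. This completes the first step.

The second step uses logarithmic coordinates on the Fermi line. Near $X$ the band factorizes exactly as $\epsilon(X+p)=y_1y_2$, where

$$y_{1,2}=2\Big[\sqrt{1+\tau}\,\sin\frac{p_y}2\cos\frac{p_x}2\pm\sqrt{1-\tau}\,\sin\frac{p_x}2\cos\frac{p_y}2\Big].\tag{17}$$

The map $p\mapsto y$ is odd. To leading order, $W_X=-w_0y_1^4$ on the line $y_2=0$, with $w_0=\tau/48s^2$. Fix $r_*$ by $3w_0r_*^2=e^2$, and put

$$\sigma=\ln\frac{r_*}{\max_i|y_i|},\qquad \Lambda_*=\ln\frac{r_*^2}{|\mu|}=\Lambda+O(1).$$

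The $X$ patch is the part of the Fermi line with $\sigma_0\le\sigma\le\Lambda_*/2$, where $\sigma_0$ is a large constant. It has four arms, two in the $y_1$ direction and two in the $y_2$ direction. On each arm $d\nu=\frac12\rho_0[1+O(e^{-2\sigma})]\,d\sigma$. The $Y$ patch is its mirror image under $k_x\leftrightarrow k_y$. The rest of the Fermi line has measure $O(1)$, and we assign it $\sigma=0$.

For two points in the same patch let $m=\min(\sigma,\sigma')$ and

$$w=\begin{cases}\Lambda_*-|\sigma-\sigma'|&\text{on arms of the same direction,}\\ \sigma+\sigma'&\text{on arms of different directions.}\end{cases}\tag{18}$$

Define

$$\mathcal K(k,k')=\begin{cases}\min(w,4m)+2m&\text{within one patch,}\\ 4zm&\text{between the two patches,}\\0&\text{otherwise.}\end{cases}\tag{19}$$

We call a kernel *negligible* if its absolute row and column integrals are bounded uniformly in $\mu$. By Schur's test, its operator norm is then $O(1)$. We claim that

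$$\chi(k-k')=\rho_0\mathcal K(k,k')+D(k,k')+D(k',k)+\text{negligible},\tag{20}$$

where $D$ is a sum of a fixed number of terms of the form

$$b(k)\,\mathbf 1[k'\text{ lies in a given patch and }\sigma'>j\sigma],\qquad |b|\le C,\quad j\in\{1,4\}.$$

By symmetry we may assume $u=\sigma'-\sigma\ge0$. Let $u_0$ be a large constant. There are four cases.

a) *The point $k$ is outside the patches.* By the first step, $\chi(q)\le C+C|\ln\mathrm{dist}(q,\{0,Q\})|$. This is integrable along arcs, so any bounded range of $\sigma'$ is negligible. For large $\sigma'$, with $k'$ near the SP $S'$, Hölder continuity gives $\chi(k-k')=\chi(k-S')+O(e^{-\theta\sigma'})$. The first term belongs to $D$ and the second is negligible.

b) *The points lie in different patches.* Write $k=X+p$, $k'=Y+p'$ and $R=|p|\asymp e^{-\sigma}$. Both points are on the Fermi line, so $|\mu|\le2R^2$ and

$$2\tau R^2=H_X(p)+H_Y(p)=2\mu+O(R^4+R|p-p'|).$$

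Hence $|\mu|+|p-p'|^2\asymp R^2$. By (12),

$$\chi(k-k')=4\rho_0z\sigma+b(k)+O(e^{-\theta u}),$$

where $b(k)=\chi(Q+p)-4\rho_0z\sigma$ is bounded. The error is negligible.

c) *The points lie in the same patch and $u\ge u_0$.* Write $k=X+p$, $k'=X+p'$ and $q=p-p'$, and take $k$ on a $y_1$ arm. Since $H_X+H_Y$ is definite, $N_Y(p)\asymp R^2$. Equations (13) and (15) give

$$\chi_Y(q)=\chi_Y(p)+O(e^{-\theta u}),\qquad \chi_Y(p)=2\rho_0\sigma+O(1).$$

This accounts for the term $2m$ in (19), a term of $D$, and a negligible error.

For $\chi_X$, oddness of (17) gives $y(q)=y-y'+O(R^2|p'|)$. Therefore

$$\epsilon(X+q)=2\mu-y_1y_2'-y_1'y_2+O(R^3|p'|).\tag{21}$$

Here $|y_1y_2'|=r_*^2e^{-w}$, while $|\mu|$ and $|y_1'y_2|$ are smaller by at least a factor $e^{-u}$. Also $W_X(q)=-w_0y_1^4[1+O(e^{-u}+e^{-2\sigma})]$. The polynomial in (14) is thus

$$\beta y_1y_2'-3w_0\beta^2y_1^4,$$

up to a relative error $O(e^{-u}+e^{-2\sigma})$ in norm. By (9) we may drop the smaller of its two terms, at a cost $O(e^{-\theta|w-4\sigma|})$.

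Since $\int_0^1\ln\beta\,d\alpha=-2$, the first term alone gives $w+2-2\ln r_*$. The second alone gives $4\sigma+4-\ln(3w_0r_*^4)$. Our choice of $r_*$ makes the two constants equal, so

$$\chi_X(q)=\rho_0\min(w,4\sigma)+c_1+O\big(e^{-\theta u}+e^{-\theta|w-4\sigma|}+e^{-\theta\sigma}\big).\tag{22}$$

In the region $\sigma'\le4\sigma$ all three errors are negligible. In the region $\sigma'>4\sigma$ we have $w>4\sigma$ and $N_X(p)\asymp R^4$, and we use (13) and (15) instead:

$$\chi_X(q)=\chi_X(p)+O(e^{-\theta(\sigma'-3\sigma)}),\qquad \chi_X(p)=4\rho_0\sigma+O(1).$$

This error is at most $Ce^{-\theta\sigma'/4}$, which is negligible. The bounded remainders are terms of $D$ with $j=1$ and $j=4$.

d) *The points lie in the same patch and $u<u_0$.* In this strip it suffices to bound $\chi-\rho_0\mathcal K$ by a uniformly integrable function. Put $v=|q|/R$, $x=\ln|y_1|$ and $x'=\ln|y_1'|$. Then $C\ge v\ge c\min(1,|x-x'|)$.

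Equation (21) still holds, and $|\mu|+|2\mu-y_1y_2'-y_1'y_2|\asymp e^{-w}$. Hence

$$cN_X\le e^{-w}+e^{-4\sigma}\le Cv^{-4}N_X .$$

Next let $h$ be the value of $|H_Y|$, written in the linearized coordinates (17), on the unit vector along $y-y'$. Then $|q|^2h\le C(|H_Y(q)|+R^2|q|^2)$, so

$$cv^4hR^2\le N_Y\le CR^2 .$$

The slope of $y-y'$ has modulus $|\mu|e^{-x-x'}$, and the null lines of $H_Y$ are not the $y$ axes. It follows that

$$h\ge c\prod_{i=1}^2\min\big(1,\,|x+x'+\Lambda-a_i|\big)$$

for two constants $a_i$. By (13), $|\chi-\rho_0\mathcal K|\le C(1+|\ln v|+|\ln h|)$. This is uniformly integrable in either variable, because $d\nu\asymp|dx|$ and the strip has bounded width. The claim (20) follows.

In the third step we examine the channels one by one. Both $\mathcal K(k,k')$ and $D(k,k')$ are unchanged by $k'\to-k'$. In the triplet channel only the negligible part of (20) survives, so $g_E=O(1)$.

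A singlet gap function is fixed on all eight arms by $f(\sigma)=\phi\,d\nu/d\sigma$ on one arm. We extend $f$ by zero to $[0,\sigma_0]$ and put $F(\sigma)=\int_\sigma^{\Lambda_*/2}f$. Changing the direction of the arm reverses the sign in $A_2$ and $B_2$. Changing the patch reverses it in $B_1$ and $A_2$.

Let $A_\parallel$ and $A_\perp$ denote $\min(w,4m)$ in the two cases of (18). Summing over arms, the kernel $\rho_0\mathcal K$ contributes $16\rho_0\langle f,Mf\rangle$ to $\mathcal Q$, where

$$M=\begin{cases}A_\parallel-A_\perp&(A_2,\ B_2),\\ A_\parallel+A_\perp+(4+8z)m&(A_1),\\ A_\parallel+A_\perp+(4-8z)m&(B_1).\end{cases}\tag{23}$$

The patches contribute $(16/\rho_0)\int f^2[1+O(e^{-2\sigma})]\,d\sigma$ to $\|\phi\|^2$.

The key to the problem is the following pair of identities, written in units where $\Lambda_*=1$:

$$\langle f,mf\rangle=\int F^2,\qquad \langle f,(A_\parallel\pm A_\perp)f\rangle=S_\pm[F]\ge0 .\tag{24}$$

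To check them, insert $F(x)=\int f(\sigma)\mathbf 1[\sigma>x]\,d\sigma$ and integrate over $x$ first. The first identity is immediate. For the second, write $\bar m=\max(\sigma,\sigma')$. The cross term of the first square in (6) gives the kernel $\pm[\min(3m,\bar m)+m]=\pm A_\perp$. All the other terms together give

$$4\min(m,\tfrac14)+2(m-\tfrac14)_+-\big(3\min(m,\tfrac14)+\bar m-1\big)_+-\big(3\min(\bar m,\tfrac14)+m-1\big)_+ .$$

For $m\le\frac14$ this equals $\min(4m,\,1-\bar m+m)$, and for $m>\frac14$ it equals $1-\bar m+m$. In both cases it is $A_\parallel$.

In the channels $A_2$ and $B_2$, the terms $D$ cancel in the sum over the arms of $k'$. The remaining kernel is $M\ge0$ plus a negligible part, so both couplings are $O(1)$.

In the channels $A_1$ and $B_1$, integrating a term of $D$ over $k'$ produces $F(j\sigma)$, or $F(0)$ if $k$ is outside the patches. Since $F$ is constant on $[0,\sigma_0]$, we have $|F(0)|\le C\|F\|$, where the norm is that of $L^2(d\sigma)$. By Cauchy–Schwarz and (24),

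$$\mathcal Q[\phi]\ge16\rho_0(4\pm8z)\|F\|^2-C\|F\|\,\|\phi\|-C\|\phi\|^2 ,$$

with the upper sign for $A_1$. Whenever $4\pm8z>0$, the right side is at least $-C'\|\phi\|^2$. This proves part a) of the Theorem, and also $g_{B_1}=O(1)$ for $t'>t'_c$.

For part b), note that a bounded kernel has operator norm $O(\Lambda)$, because the total measure is $O(\Lambda)$. This applies to $D$. It also applies to the changes in $M$ caused by dropping the weight $1+O(e^{-2\sigma})$ and by restoring the interval $[0,\sigma_0]$, because $|M|\le Cm$. Rescaling $\sigma$ by $\Lambda_*$ and using (24) then gives (7). Since $S_+\ge0$, we have $\gamma=0$ for $\zeta\le0$.

It remains to prove (8). Describe $F$ by the functions $G_j(x)=(-1)^jF(3^{-j}x)$ on $[\frac16,\frac12]$, for $j\ge0$. Then

$$\int F^2=\sum_{j\ge0}3^{-j}\|G_j\|^2,\qquad 3\int_0^{1/6}[F(x)+F(3x)]^2dx=\sum_{j\ge1}3^{1-j}\|G_j-G_{j-1}\|^2 .\tag{25}$$

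For the lower bound, let $T(x)=\min(3x-\frac12,\ \frac12-x)$. This function vanishes at both ends of $[\frac16,\frac12]$ and satisfies $T(x)=T(1-3x)$ on $[\frac16,\frac14]$. Its norms are $\|T\|^2=1/144$ and $\|T'\|^2=1$. Choose $G_j=T$ for $j<n$ and $G_j=0$ otherwise. Then

$$\int F^2=\frac{1-3^{-n}}{96},\qquad S_+=\frac{3^{-n}}{48},\qquad \int F'^2=\frac{3^n-1}2,$$

and therefore

$$\gamma\ge\frac{3^{-n}}{48}\Big(\zeta-\frac2{3^n-1}\Big).$$

The smallest $n$ with $3^n\ge1+4/\zeta$ gives the lower bound in (8).

The upper bound $\zeta/\pi^2$ follows from $\int F^2\le\pi^{-2}\int F'^2$. For the quadratic bound put $I=\int F'^2$. Equation (25) and Cauchy–Schwarz give, respectively,

$$\|G_j-G_{j-1}\|\le3^{j/2}S_+^{1/2},\qquad \|G_j+G_{j-1}\|\le3^{-j/2}I^{1/2}.$$

Fix any $n\geq1$. The two inequalities at $j=n$ together bound $\|G_n\|$. Propagate this bound downward with the first inequality and upward with the second. Summing in (25), we obtain

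$$\int F^2\le C_1\big(3^nS_++3^{-n}I\big).$$

If $\zeta\le1/(3C_1)$, take the largest $n$ with $C_13^n\zeta\le1$. This gives $\gamma\le3C_1^2\zeta^2$. For larger $\zeta$ the linear bound already implies a quadratic one. The Theorem is proved. ∎

Equation (7) also explains the earlier thresholds, which are compared in Table I.

a) The effective Hamiltonian fitted in Ref. [1] uses the form factor $\cos k_x-\cos k_y$. This corresponds to $F=\frac12-x$, for which $S_+=\frac14$ and the quotient in (7) is $(4z-5)/6$. At order $\Lambda^2$ this form factor is attractive only for $z>5/4$.

b) If the gap has one sign throughout each patch, we may take $F$ nonnegative and decreasing. Then $[F(x)+F(3x)]^2\ge F(x)^2+3F(3x)^2$ and $3\int_0^{1/6}F^2\ge\int F^2$, so $S_+\ge4\int F^2$. Equality is approached as $F$ tends to a constant. Such gaps have attraction of order $\Lambda^2$ exactly when $z>1$, which is the two-patch criterion.

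c) For $\frac12<z\le1$ and small $\mu$, the leading gap function must therefore change sign along the arms. The trial functions above show what it gains. The term $S_+$ is the repulsion mediated by the SP nearest to the pair. Because curvature cuts off $\chi_X$ at $|q|^4$, a gap that oscillates in $\sigma$ can almost cancel this term. Only the repulsion through the other SP remains, and the threshold moves from $z=1$ to $z=\frac12$.

Both hoppings highlighted in Ref. [1], $t'=0.22t$ and $0.286t$, lie in the window $t'<t'_c$. The second lies outside the two-patch window. The Theorem also requires a $d_{x^2-y^2}$ strip along the van Hove line between the numerical estimate $0.31t$ [7] and $t'_c$. We expect this strip to be very thin, since $\gamma$ vanishes quadratically at $t'_c$.

In conclusion, at weak coupling the van Hove singularity produces an unbounded pairing strength in the $d_{x^2-y^2}$ channel for all $0<t'<t'_c$. It does so in no other channel, and in no channel at all for $t'_c<t'<t/2$. Within the window, weak-coupling theory gives

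$$\ln\frac t{T_c}\simeq\frac{16\pi^4(t^2-4t'^2)}{\gamma\,U^2\ln^2(t/|\mu|)},\tag{26}$$

where $U\to0$ is taken before $\mu\to0$. The analysis does not establish long-range order at the finite $U$ of Ref. [1]. Nor does it cover $\mu=0$ at fixed $U$, where higher orders must be resummed. Which of the bounded channels leads for $t'>t'_c$ remains open.

**Table I.** Range of $t'$ with $d_{x^2-y^2}$ attraction of order $\Lambda^2$.

| Gap function | Condition | Range of $t'/t$ |
|---|---|---|
| $\cos k_x-\cos k_y$ | $z>5/4$ | below 0.231 |
| One sign in each patch | $z>1$ | below 0.276 |
| Unrestricted | $z>1/2$ | below 0.381 |
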